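\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Iin}{I^{\mathrm{in}}}
\newcommand{\Iout}{I^{\mathrm{out}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ai}{Ai}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\title{The clever burglar under repeated surveillance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dumaz showed that the position of the true self-repelling motion at time one, given its local time profile at that time, is uniform on an interval. We prove that, given the profiles at any fixed times $t_1<\dots<t_n$, the $n$ corresponding positions are independent and uniform on explicit intervals, and we identify the conditional law of the entire trajectory. Given one profile, the motion turns out to evolve exactly like an unconditioned one until it first uses up the prescribed local time at some point. These results hold for the usual flat initial profile and for a large class of other ones.
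\end{abstract}

\section{Introduction}

The true self-repelling motion (TSRM) of T\'oth and Werner \cite{TW} is a continuous process $(X_t,t\ge0)$ on the line, started from $0$, which is pushed away from the places where it has spent much time. It arises as the scaling limit of self-repelling walks \cite{NR,KP}. At each time, its occupation measure has a continuous density. One may picture $X$ as a burglar who leaves traces wherever he goes, and this density as the evidence available to the police.

Following Mar\^ech\'e \cite{M}, we allow some traces to be present from the start. We fix a continuous initial profile $\lambda:\R\to\R$ with the following property:
\begin{itemize}
\item[(H)] On each side of $0$, there are points $y$ arbitrarily close to $0$ with $\lambda(y)>\lambda(0)-\sqrt{|y|}$. Moreover, a two-sided Brownian motion started above $\lambda$ almost surely hits $\lambda$ in both directions.
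\end{itemize}
We let $X$ be the TSRM above $\lambda$. Its \emph{profile} $\Lambda_t$ is the sum of $\lambda$ and of the occupation density at time $t$. The usual TSRM corresponds to $\lambda=0$, and the reader may keep this case in mind. Condition (H) also holds for bounded Lipschitz functions, and for almost every two-sided Brownian path, which gives the stationary TSRM of \cite[\S10]{TW}.

Suppose that two inspections, at times $s<t$, reveal the profiles $f=\Lambda_s$ and $g=\Lambda_t$. Let $(m_-,m_+)$ be the smallest open interval containing $\{f<g\}$. The points of this interval where $f=g$ are the \emph{cut-points} of $(f,g)$. If there are none, we put
$$\Iin(f,g)=\Iout(f,g)=(m_-,m_+).$$
Otherwise, let $c_-$ and $c_+$ be the smallest and the largest cut-point. We will see that the burglar went from one of the intervals $(m_-,c_-)$ and $(c_+,m_+)$ to the other. As $X_s$ is not observed, it is not clear which of them came first. This can be read from the profiles near $c_-$. Put $d=\sgn(c_-)$ if $g(c_-)=\lambda(c_-)$, and otherwise
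\begin{equation}\label{dir}
d=-\frac{\sqrt\pi}{2}\,\lim_{N\to\infty}\frac1N\sum_{k=1}^N2^k\Big[(f+g)(c_-+4^{-k})-(f+g)(c_-)\Big].
\end{equation}
If $d=1$, we put $\Iin(f,g)=(m_-,c_-)$ and $\Iout(f,g)=(c_+,m_+)$. If $d=-1$, we exchange these two intervals. Here is our main result.

\begin{theorem}\label{main}
Fix $0=t_0<t_1<\dots<t_n$. Almost surely, the intervals
$$J_i=\Iout(\Lambda_{t_{i-1}},\Lambda_{t_i})\cap\Iin(\Lambda_{t_i},\Lambda_{t_{i+1}})\quad(1\le i<n),\qquad J_n=\Iout(\Lambda_{t_{n-1}},\Lambda_{t_n})$$
are well defined and non-empty. Conditionally on $(\Lambda_{t_1},\dots,\Lambda_{t_n})$, the positions $X_{t_1},\dots,X_{t_n}$ are independent, and $X_{t_i}$ is uniform on $J_i$.
\end{theorem}

So, however close the inspections are, a witness who saw the burglar at one of them adds nothing to what the police know about his position at the others. The theorem extends to any closed set of inspection times (Corollary \ref{closed}).

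We can also say what happens between inspections. In Section \ref{sec:web}, we define the \emph{bridge} from $(a,f)$ to $(b,g)$, where $a,b$ are positions and $f\le g$ are profiles. It is built from independent Brownian motions which reflect on $f$ and $g$, or merge with them, according to the side of $a$ and $b$ on which they hit. Together with Theorem \ref{main}, the next statement gives the law of $(X_t,t\le t_n)$ conditionally on the profiles.

\begin{theorem}\label{path}
Conditionally on $(X_{t_i},\Lambda_{t_i})_{i\le n}$, the $n$ paths $(X_{t_{i-1}+s},\,0\le s\le t_i-t_{i-1})$ are independent, and the $i$-th one is a bridge from $(X_{t_{i-1}},\Lambda_{t_{i-1}})$ to $(X_{t_i},\Lambda_{t_i})$.
\end{theorem}

One might expect the conditioning to attract the burglar towards the places where much local time remains to be spent. In fact, it has no effect at all for a positive amount of time.

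\begin{theorem}\label{local}
Fix $t>0$. Let $X'$ be an independent copy of $X$, with profiles $\Lambda'_s$, and let
$$\sigma=\inf\{s:\Lambda_s(X_s)\ge\Lambda_t(X_s)\},\qquad\sigma'=\inf\{s:\Lambda'_s(X'_s)\ge\Lambda_t(X'_s)\}.$$
Then $\sigma>0$ almost surely, and $(X_s,s\le\sigma)$ and $(X'_s,s\le\sigma')$ have the same conditional law given $(X_t,\Lambda_t)$.
\end{theorem}

This is reminiscent of the locality of SLE$_6$ \cite{LSW}. In Section \ref{sec:early}, we use it to find the exact asymptotics, as $s\to0$, of the dependence between $\Lambda_1$ and $(X_r,r\le s)$ when $\lambda=0$.

The burglar problem goes back to Warren and Yor \cite{WY} and Aldous \cite{Aldous}, who conditioned Brownian paths on their local times; see also \cite{AHS}. For the TSRM, the case $n=1$, $\lambda=0$ of Theorem \ref{main} is the main theorem of Dumaz \cite{Dumaz}, who proved it by a counting argument in a lattice model. Recently, Yu \cite{Yu} gave another proof of that case, based on Bismut's decomposition, and solved the same one-time problem for the polynomially self-repelling motion, a process that we do not consider here. Both papers deal with one profile and with the final position only.

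As in \cite{Dumaz,Yu}, we first integrate over time, which turns the profiles into curves of a Brownian web (for several times, this change of variables appears in \cite{KP}). Soucaliuc, T\'oth and Werner \cite{STW} described how such curves interact, and we extend their description to our initial profiles in Section \ref{sec:web}. In Section \ref{sec:typical}, we resample one curve given the others, in the spirit of the Brownian Gibbs property \cite{CH}. Two difficulties arise that are absent in \cite{Dumaz,Yu}. The first is to recover the direction of the motion. The second is that this method only reaches Lebesgue-almost every $(t_1,\dots,t_n)$, and scaling cannot remove the exceptional set when $n\ge2$ or when $\lambda$ is general. We remove it in Section \ref{sec:fixed} by shifting the profiles along Cameron--Martin directions, a classical device for Gaussian functionals (see \cite{DLS}).

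\section{Adding a curve to the web}\label{sec:web}

\paragraph{The web and the motion.}
Let $\HH=\{(x,h):h>\lambda(x)\}$. The TSRM is constructed from a family of continuous random functions $\Lambda_z\ge\lambda$, indexed by $z=(x,h)\in\HH$, with $\Lambda_z(x)=h$. The restrictions of $\Lambda_z$ to $[x,\infty)$ and $(-\infty,x]$ are the \emph{forward} and \emph{backward lines} from $z$. We use the following facts. They are proved in \cite{TW} for $\lambda=0$, and in \cite{M} in general (see Sections 2 and 3.2 there; condition (H) says that $(\lambda,0)$ and its mirror image are ``good barriers'').
\begin{itemize}
\item[(W1)] The forward lines from finitely many fixed points are independent coalescing standard Brownian motions, reflected on $\lambda$ to the left of $0$ and absorbed by $\lambda$ to the right of $0$. The backward lines have the mirror description. For fixed $z$, the graph of $\Lambda_z$ almost surely avoids any other fixed point of $\HH\cup\{(0,\lambda(0))\}$.
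\item[(W2)] $\Lambda_{x,h}(y)$ is non-decreasing in $h$. For $y<x$, it equals $\sup\{h'>\lambda(y):\Lambda_{y,h'}(x)<h\}$, with $\sup\emptyset=\lambda(y)$.
\item[(W3)] $X$ is continuous, and $t\mapsto\Lambda_t(y)$ is continuous and non-decreasing for every $y$. The times $T_z=\int(\Lambda_z-\lambda)$ are finite and dense in $\R_+$, and $(X_{T_z},\Lambda_{T_z})=(x,\Lambda_z)$.
\end{itemize}

Let us note three consequences. First, for $t>0$, the profile $\Lambda_t$ is both an increasing and a decreasing limit of continuous functions. By Dini's theorem, $\Lambda_t(y)$ is therefore jointly continuous. Second, by (H) and Blumenthal's law, a Brownian motion started from $(0,\lambda(0))$ immediately goes below $\lambda$ on both sides. Hence $T_{0,h}\to0$ as $h\downarrow\lambda(0)$, so that $X_0=0$ and $\Lambda_t(0)>\lambda(0)$ for all $t>0$. Third, the set $\{z\in\HH:T_z<t\}$ lies between $\{h<\Lambda_t(x)\}$ and $\{h\le\Lambda_t(x)\}$, so it has area $t$. In other words,
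\begin{equation}\label{cov}
z\mapsto T_z\text{ maps Lebesgue measure on $\HH$ to Lebesgue measure on }\R_+.
\end{equation}

\paragraph{Reflection and merging.}
A \emph{marked curve} is a pair $(a,f)\in\R\times C(\R)$. A \emph{stack} is a finite family of marked curves whose functions are distinct and totally ordered by $\le$. Let $\cS$ be a stack, $x\in\R$ and $w\in C(\R)$. Suppose that $(x,w(x))$ is above the lowest curve of $\cS$ and lies on none of its curves. The \emph{neighbours} of this point are the highest curve $(a,f)$ passing below it and the lowest curve $(b,g)$ passing above it, with $g\equiv+\infty$ if there is none.

The \emph{reflection} of $w$ between $f$ and $g$ on $[x,\infty)$ is the continuous function $\gamma$ such that $\gamma(x)=w(x)$, $f\le\gamma\le g$, and $\gamma-w$ is non-decreasing on intervals where $\gamma<g$ and non-increasing on intervals where $\gamma>f$. It exists, is unique, and depends continuously on $(f,g,w)$ \cite[Theorem 2.6]{BKR}. Uniqueness also holds on each interval $[x,y]$, because the gap between two solutions cannot increase.

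We now define a function $\Gamma_x^{\cS}(w)$ on $\R$. To the right of $x$, it follows $\gamma$ up to the first $y$ such that
$$\big(\gamma(y)=f(y)\text{ and }y\ge a\big)\qquad\text{or}\qquad\big(\gamma(y)=g(y)\text{ and }y\ge b\big).$$
There it \emph{merges} with the curve that it has hit (with $f$ if both conditions hold), and it follows that curve for ever. To the left of $x$, we use the mirror definition. Adding $(x,\Gamma^{\cS}_x(w))$ to $\cS$ gives a new stack.

\begin{lemma}\label{det}
Let $\gamma=\Gamma_x^{\cS}(w)$.
\begin{itemize}
\item[(a)] Let $J$ be the connected component of $\{f<w<g\}$ containing $x$. Then $J$ is also a component of $\{f<\gamma<g\}$, and $\Gamma^{\cS}_{x'}(w)=\gamma$ for all $x'\in J$.
\item[(b)] The relation $\gamma=\Gamma_x^{\cS}(w)$ remains true if one adds the same continuous function to $\gamma$ and $w$, or if one modifies the curves of $\cS$ without changing their marks and their order, provided that the sign ($+$, $0$ or $-$) of the difference between $\gamma$ and each curve of $\cS$ is unchanged at every point.
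\end{itemize}
\end{lemma}

\begin{proof}
(a) Starting from any $x'\in J$, the construction follows $w$ up to the endpoints of $J$, and what it does afterwards does not depend on $x'$. (b) The conditions that characterize $\gamma$ only involve $\gamma-w$, the marks, the order and these signs.
\end{proof}

\paragraph{The conditional law of one more curve.}
The next description is due to Soucaliuc, T\'oth and Werner \cite{STW}, who work with Lipschitz barriers; it is recalled in \cite[\S3]{Dumaz}. Since we need it under (H), we include a proof, which follows their idea of lattice approximation.

\begin{propo}\label{add}
Let $z_j=(x_j,h_j)$, $1\le j\le p$, and $z=(x,h)$ be distinct points of $\HH$, where $p\ge0$. Let $\cS$ be the stack formed by $(0,\lambda)$ and the $(x_j,\Lambda_{z_j})$. Given $\cS$, the curve $\Lambda_z$ has the law of $\Gamma_x^{\cS}(w)$, where $w$ is an independent two-sided Brownian motion with $w(x)=h$.
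\end{propo}

\begin{proof}
We use the lattice web of \cite[\S11]{TW}. Each $(i,j)\in\Z^2$ with $i+j$ even carries a sign $\eps$. It determines a forward edge from $(i,j)$ to $(i+1,j+\eps)$ and a backward edge from $(i+1,j)$ to $(i,j-\eps)$. Lines of the same type coalesce, and lines of opposite types never cross. The \emph{curve} rooted at $(i,j)$ consists of the backward line from $(i-1,j)$, a horizontal edge, and the forward line from $(i,j)$. Any two such curves are ordered.

Rescale the two axes by $N^{-1}$ and $N^{-1/2}$. Choose deterministic curves $\lambda^N$ of this kind which converge locally uniformly to $\lambda$, with roots tending to $(0,\lambda(0))$. Freeze the signs that produce $\lambda^N$, and take all other signs independent and fair. Points of $\HH$ are approximated by lattice roots.

\emph{Step 1: forward lines.} A forward line above $\lambda^N$ is a simple random walk, pushed up by $\lambda^N$ to the left of its root and absorbed by $\lambda^N$ afterwards. The reflected part converges in law by Donsker's theorem, and by (W1) its limit is strictly above $\lambda$ at $0$. Next, a Brownian motion $B$ started strictly above $\lambda$ crosses $\lambda$ as soon as it hits it. Indeed, the minimum of $B-\lambda$ over a compact interval that does not contain the starting time has no atom, being the sum of a Gaussian variable and an independent one. So the absorption time converges too, and the line converges in law to the forward line of (W1).

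For several lines, we can let each one follow its own independent reflected and absorbed walk until it meets one of the previous lines. To identify a subsequential limit with the coalescing system of (W1), it then suffices to check that two limit lines which meet stay together. The gap between two lattice lines, stopped when the lower one is absorbed, is a non-negative supermartingale, since only the lower line can be pushed. The probability that it goes from below $\eta^2$ to above $\eta$ is thus at most $\eta$. This proves the claim up to the absorption of the lower line. From then on, a limit line that meets it is absorbed too.

\emph{Step 2: backward lines.} By symmetry, the backward lines are tight. Take a joint subsequential limit of the curves from $z_1,\dots,z_p,z$ and of the forward lines from all rational points of $\HH$. The limiting backward lines cross none of these forward lines, and their roots are avoided by the forward lines started elsewhere. At rational abscissae, they are therefore given by the formula in (W2). Hence the lattice curves converge jointly in law to $(\Lambda_{z_1},\dots,\Lambda_{z_p},\Lambda_z)$.

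\emph{Step 3: the driving walk.} Let $\gamma^N$ be the lattice curve from $z$, and call $\lambda^N$ and the other $p$ curves \emph{old}. Given the old curves, the signs that they do not use are independent and fair. Let $w^N$ start from the root of $\gamma^N$ and copy its steps in both directions, except that a fresh fair sign replaces each sign used by an old curve. Then $w^N$ is a two-sided simple random walk independent of the old curves. Along a subsequence, we may assume that $(\text{old curves},\gamma^N,w^N)$ converges almost surely to $(\cS,\Lambda_z,w)$, where $w$ is a Brownian motion independent of $\cS$.

Let $(a,f)$ and $(b,g)$ be the neighbours of $z$. Let $\zeta$ be the first $y\ge x$ at which $\Lambda_z$ meets a curve of $\cS$ whose mark is at most $y$. On a compact subinterval of $[x,\zeta)$ and for large $N$, the difference $\gamma^N-w^N$ only changes when $\gamma^N$ shares a sign with an old backward line. That line is then at vertical distance $N^{-1/2}$, and $\gamma^N$ steps up if the line is below it and down if the line is above it. Since the curves are ordered, it follows that $\Lambda_z$ is the reflection of $w$ between $f$ and $g$ on $[x,\zeta]$.

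After $\zeta$, by (W1), $\Lambda_z$ follows the curve that it has met. If this curve passes below $z$, then $f$ is squeezed, so $\Lambda_z=f$ on $[\zeta,\infty)$. Moreover $\zeta>a$, because $\Lambda_z$ avoids $(a,f(a))$. The case of a curve passing above $z$ is the same. Thus $\Lambda_z=\Gamma_x^{\cS}(w)$ to the right of $x$, and by symmetry also to the left.
\end{proof}

\paragraph{Bridges.}
Given a stack and distinct points $q_1,q_2,\dots$ above its lowest curve, we can add curves $\gamma_1,\gamma_2,\dots$ one after the other. At step $k$, we apply $\Gamma$ to the current stack and to a new independent Brownian motion started from $q_k$. This \emph{filling procedure} fails if some $q_k$ lies on a curve that is already drawn.

Let $(a,f)$ and $(b,g)$ be marked curves with $f\le g$ and $0<\int(g-f)<\infty$. Apply the procedure to this stack and to the rational points strictly between $f$ and $g$, taken in the order of a fixed enumeration of $\mathbb Q^2$. Suppose that, almost surely, it does not fail and there is a unique continuous function $Y$ on $[0,\int(g-f)]$ such that
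$$Y\Big(\int(\gamma_k-f)\Big)\text{ is the abscissa of }q_k\text{ for every }k.$$
We then call $Y$ the \emph{bridge} from $(a,f)$ to $(b,g)$. That this holds for almost all the boundary data in Theorem \ref{path} is part of the statement of that theorem.

\section{The result at typical times}\label{sec:typical}

Let $\Delta=\{\bt:0<t_1<\dots<t_n\}$. We write $\omega=(x_i,f_i)_{1\le i\le n}$ for an element of $(\R\times C(\R))^n$, where $C(\R)$ has the topology of locally uniform convergence. We put $(x_0,f_0)=(0,\lambda)$ and $f_{n+1}\equiv+\infty$. Let $P_\bt$ be the law of $(X_{t_i},\Lambda_{t_i})_{1\le i\le n}$, and let
$$M_n=\int_\Delta P_\bt\,d\bt.$$
No information is lost in this integral, because $t_i=\int(f_i-\lambda)$ under $P_\bt$.

\paragraph{Sliding the marks.}
Let $\W$ be the $\sigma$-finite law of a two-sided Brownian motion whose value at $x$ is distributed according to Lebesgue measure. By the symmetry of the heat kernel, $\W$ does not depend on $x$. By \eqref{cov} and (W3), for $F\ge0$,
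$$M_n(F)=\int_{\HH^n}\E\Big[F\big((x_j,\Lambda_{z_j})_{j\le n}\big)\,1_{T_{z_1}<\dots<T_{z_n}}\Big]\,dz_1\cdots dz_n.$$
Fix $i$ and write $\hat\omega=(x_j,f_j)_{j\ne i}$. Up to a null event, the constraint on $T_{z_i}$ means that $z_i$ is strictly between $f_{i-1}$ and $f_{i+1}$. Proposition \ref{add} therefore gives
\begin{equation}\label{gibbs}
M_n(F)=\int M_{n-1}(d\hat\omega)\int\W(dw)\int_{\{f_{i-1}<w<f_{i+1}\}}F\big(\hat\omega;\,x,\Gamma_x(w)\big)\,dx.
\end{equation}
Here $M_0$ is a unit mass, $\Gamma$ refers to the stack formed by $(0,\lambda)$ and $\hat\omega$, and the last two arguments of $F$ are the values of $(x_i,f_i)$.

\begin{lemma}\label{slide}
Let $\tilde J_i$ be the component of $\{f_{i-1}<f_i<f_{i+1}\}$ containing $x_i$. The measure $M_n$ is invariant when $(x_1,\dots,x_n)$ is resampled uniformly in $\tilde J_1\times\dots\times\tilde J_n$.
\end{lemma}

\begin{proof}
These intervals are bounded, since $f_i-\lambda$ has compact support. In \eqref{gibbs}, split the last integral according to the components $J$ of its domain. By Lemma \ref{det}(a), when $x$ varies in $J$, the curve $\Gamma_x(w)$ does not change and $\tilde J_i=J$. So $M_n$ is invariant when $x_i$ alone is resampled uniformly in $\tilde J_i$. This operation changes neither the curves nor any of the $\tilde J_j$, and we apply it for $i=1,\dots,n$ in turn.
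\end{proof}

\paragraph{Reading the direction.}
The intervals $\tilde J_i$ were defined with the help of the marks. We now show that the curves alone determine them.

\begin{lemma}\label{direction}
Fix distinct points $z=(x,h)$ and $z'=(x',h')$ of $\HH$. Let $(a,f)$ and $(b,g)$, with $f\le g$, be two of the three marked curves $(0,\lambda)$, $(x,\Lambda_z)$, $(x',\Lambda_{z'})$. Almost surely, $\Iin(f,g)$ and $\Iout(f,g)$ are well defined, and they are the components of $\{f<g\}$ containing $a$ and $b$ respectively.
\end{lemma}

\begin{proof}
By (W1), $f<g$ at $a$ and at $b$. To the right of $a\vee b$, the two curves stay equal once they meet, and the mirror statement holds to the left of $a\wedge b$. So the cut-points are exactly the zeros of $g-f$ between $a$ and $b$, and they form a compact set. It remains to show that $d=\sgn(b-a)$ when this set is not empty. Write $c=c_-$.

If $g(c)=\lambda(c)$, then $c$ is also a cut-point of $(\lambda,g)$. It is thus strictly between $0$ and $b$, as well as strictly between $a$ and $b$. Hence $\sgn(b-a)=\sgn(b-c)=\sgn(c)=d$.

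Suppose now that $g(c)>\lambda(c)$. The two curves are then $\gamma=\Lambda_z$ and $\gamma'=\Lambda_{z'}$, and we may assume $x<x'$. Note that $e=\sgn(b-a)$ equals $1$ if $\gamma$ is the lower curve and $-1$ otherwise. By Proposition \ref{add}, we can first build $\gamma'$ from a Brownian motion $w'$, and then add $\gamma$ using an independent Brownian motion $w$. Let $\gamma^0$ be the curve built from $w$ when the stack contains only $(0,\lambda)$. Then $\gamma=\gamma^0$ on $[x,c]$.

It suffices to work on the event that $c\in(y_1,y_2)$ and that both curves are strictly above $\lambda$ on $[y_1,y_3]$, for fixed rationals $x<y_1<y_2<y_3<x'$. On $[y_1,y_2]$, define
$$\beta=\gamma^0(y_1)+w-w(y_1),\qquad\beta'=\gamma'(y_3)+w'-w'(y_3).$$
On our event, $\gamma'=\beta'$, the point $c$ is the first meeting time of $\beta$ and $\beta'$, and $\gamma$ is the reflection of $\beta$ on $\beta'$. So, if $B$ and $B'$ denote the increments of $\beta$ and $\beta'$ after $c$, then for small $r\ge0$,
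\begin{equation}\label{sum}
(f+g)(c+r)-(f+g)(c)=B(r)+B'(r)-e\max_{[0,r]}\,e(B-B').
\end{equation}

Without any conditioning, $\beta$ is a Brownian motion independent of $\beta'$. The variable $\beta'(y_2)$ has a density and is independent of the increments of $\beta'$. The law of $\beta'$ is therefore absolutely continuous with respect to $\W$, and hence with respect to the law of a forward Brownian motion with a Gaussian value at $y_1$. By the strong Markov property, to prove an almost sure statement about the germ of $(B,B')$ at $0$, we may assume that $B$ and $B'$ are independent standard Brownian motions.

The scaling $(B,B')\mapsto2(B,B')(\cdot/4)$ is ergodic. For each fixed $e\in\{-1,1\}$, Birkhoff's theorem and \eqref{sum} show that the averages in \eqref{dir} converge to
$$-e\,\E\Big[\max_{[0,1]}(B-B')\Big]=-\frac{2e}{\sqrt\pi}.$$
Thus $d=e$.
\end{proof}

Define $J_1,\dots,J_n$ from $f_1,\dots,f_n$ as in Theorem \ref{main}. For $F\ge0$, let $\bar F$ be the average of $F$ over $(x_1,\dots,x_n)\in J_1\times\dots\times J_n$, with $\bar F=0$ if some $J_i$ is undefined or empty. Theorem \ref{main} at $\bt$ is the statement that
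\begin{equation}\label{goal}
P_\bt(F)=P_\bt(\bar F)\quad\text{for all measurable }F\ge0.
\end{equation}

To prepare for Theorem \ref{path}, fix also distinct points $q_1,\dots,q_p\in\HH$, where $p\ge0$. Let $\cK(\omega,\cdot)$ be the law of the curves $(\gamma_1,\dots,\gamma_p)$ that the filling procedure adds to the stack formed by $(0,\lambda)$ and $\omega$. It is a sub-probability measure, since we discard failures, and we set it to $0$ if these curves do not form a stack. Let
$$Q_\bt=P_\bt\otimes\cK,\qquad P^+_\bt=\text{the law of }\big((X_{t_i},\Lambda_{t_i})_{1\le i\le n},\Lambda_{q_1},\dots,\Lambda_{q_p}\big).$$

\begin{propo}\label{ae}
For Lebesgue-almost every $\bt\in\Delta$, \eqref{goal} holds and $P^+_\bt=Q_\bt$.
\end{propo}

\begin{proof}
The interval $\tilde J_i$ is the intersection of the components of $\{f_{i-1}<f_i\}$ and $\{f_i<f_{i+1}\}$ containing $x_i$. By Lemma \ref{direction}, $\tilde J_i=J_i$ holds $M_n$-almost everywhere, and Lemma \ref{slide} gives $M_n(F)=M_n(\bar F)$. Next, \eqref{cov} and $p$ applications of Proposition \ref{add} give $\int P^+_\bt\,d\bt=\int Q_\bt\,d\bt$. As $\bt$ is a function of $(f_1,\dots,f_n)$, both claims follow from the uniqueness of disintegration.
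\end{proof}

\section{From typical times to fixed times}\label{sec:fixed}

The measure $P_\bt$ is weakly continuous in $\bt$, but \eqref{dir} is not a continuous function of the profiles, so we cannot simply pass to the limit in \eqref{goal}. Instead, we show that changing $\bt$ amounts to adding small bumps to the profiles, away from their contact points. That identity involves only continuous functionals.

\paragraph{Adding bumps.}
A \emph{window} consists of a rational $\delta>0$ and of non-degenerate compact intervals $A_1,\dots,A_n$ with rational endpoints. It defines the open set $U$ of configurations $(\omega,\gamma_1,\dots,\gamma_p)$ such that, for all $i$ and $k$,
$$f_{i-1}+\delta<f_i<f_{i+1}-\delta\quad\text{and}\quad|f_i-\gamma_k|>\delta\qquad\text{on }A_i.$$
Choose smooth functions $\phi_i$ supported in $A_i$ with $\int\phi_i=1$. We say that $\br\in\R^n$ is \emph{small} if $\sum_i|r_i|\,\|\phi_i\|_\infty<\delta$. Let $\theta_\br$ be the map that replaces each $f_i$ by $f_i+r_i\phi_i$ and changes nothing else. On $U$, for small $\br$, it preserves the signs of all $f_i-f_{i-1}$ and $f_i-\gamma_k$ at every point. Finally, let
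$$\rho_\br=\prod_{i=1}^n\rho_i,\qquad\rho_i=\rho_i(f_i)=\exp\Big(r_i\int\phi_i''f_i-\frac{r_i^2}{2}\int(\phi_i')^2\Big).$$

\begin{lemma}\label{shift}
Let $\br$ be small, and let $\mu$ stand for $P^+$ or for $Q$. For \emph{every} $\bt\in\Delta$ such that $\bt+\br\in\Delta$, and every measurable $F\ge0$ vanishing outside $U$,
\begin{equation}\label{qi}
\mu_{\bt+\br}(F\circ\theta_{-\br})=\mu_\bt(F\rho_\br).
\end{equation}
\end{lemma}

\begin{proof}
We start with $p=0$, so that $\mu=P$. Fix $i$, put $\phi=r_i\phi_i$, and let $\theta^i$ be the map that subtracts $\phi$ from $f_i$. Let $G\ge0$ vanish unless $f_i$ and $f_i+\phi$ are both strictly between $f_{i-1}$ and $f_{i+1}$ on $A_i$. We claim that
\begin{equation}\label{one}
M_n(G\circ\theta^i)=M_n(G\rho_i).
\end{equation}
Fix $\hat\omega$ and $x$ in \eqref{gibbs}. Let $D_\pm$ be the set of $w$ such that $f_{i-1}(x)<w(x)<f_{i+1}(x)$ and such that $\Gamma_x(w)$ and $\Gamma_x(w)\pm\phi$ are strictly between $f_{i-1}$ and $f_{i+1}$ on $A_i$. By Lemma \ref{det}(b), $w\mapsto w+\phi$ is a bijection from $D_+$ to $D_-$, and $\Gamma_x(w+\phi)=\Gamma_x(w)+\phi$ on $D_+$. The Cameron--Martin formula gives
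$$\int_{D_-}G\big(\hat\omega;x,\Gamma_x(w)-\phi\big)\,\W(dw)=\int_{D_+}G\big(\hat\omega;x,\Gamma_x(w)\big)\,\rho_i(w)\,\W(dw).$$
On $D_+$, the function $\Gamma_x(w)-w$ is constant on $A_i$, so $\rho_i(w)=\rho_i(\Gamma_x(w))$. This proves \eqref{one}.

As $\br$ is small, \eqref{one} applies to $G=(F\circ\theta^1\circ\dots\circ\theta^{i-1})\prod_{j>i}\rho_j$ for each $i$. Chaining these $n$ identities, we get $M_n(F\circ\theta_{-\br})=M_n(F\rho_\br)$. Here $F$ can be multiplied by any non-negative function of the areas $\int(f_i-\lambda)$, and $\theta_\br$ adds $r_i$ to the $i$-th area. So, for each $F$, \eqref{qi} holds for almost every $\bt$.

Suppose that $F$ is continuous and that $F$ and $F\rho_\br$ are bounded. Both sides of \eqref{qi} are then continuous in $\bt$, because $t\mapsto(X_t,\Lambda_t)$ is continuous. Hence they agree for every $\bt$. The indicator of any open subset of $U$ is an increasing limit of such functions, so \eqref{qi} holds for all $F$.

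Now let $p\ge1$. By Lemma \ref{det}(b), applied at each step of the filling procedure, the measures $\cK(\omega,\cdot)$ and $\cK(\theta_\br\omega,\cdot)$ agree on $\{\gamma:(\omega,\gamma)\in U\}$. The case $p=0$, applied to $\omega\mapsto\int F(\omega,\gamma)\,\cK(\omega,d\gamma)$, thus gives \eqref{qi} for $Q$ and every $\bt$. By Proposition \ref{ae}, \eqref{qi} then holds for $P^+$ and almost every $\bt$. The continuity argument above extends it to every $\bt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $p=0$, and fix $\bt\in\Delta$ and a window. By Proposition \ref{ae}, there is a small $\br$ such that \eqref{goal} holds at $\bt+\br$. On $U$, the map $\theta_\br$ preserves the sets $\{f_{i-1}<f_i\}$. It also leaves $f_{i-1}$ and $f_i$ unchanged near each of their cut-points. It therefore preserves $J_1,\dots,J_n$, including whether they are defined. For $F$ vanishing outside $U$, Lemma \ref{shift} gives
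$$P_\bt(F\rho_\br)=P_{\bt+\br}(F\circ\theta_{-\br})=P_{\bt+\br}(\bar F\circ\theta_{-\br})=P_\bt(\bar F\rho_\br).$$
Since $\rho_\br$ is positive and does not depend on the marks, we can replace $F$ by $F/\rho_\br$, and we obtain $P_\bt(F)=P_\bt(\bar F)$.

There are countably many sets $U$, and they do not depend on the marks either. It remains to show that their union has full $P_\bt$-measure, that is, that each open set $\{f_{i-1}<f_i<f_{i+1}\}$ is almost surely non-empty. This is clear for $n=1$. For $n\ge2$, we may assume by induction that the theorem holds at $(t_1,\dots,t_{n-1})$. It shows that the $i$-th set contains $X_{t_i}$ for $i\le n-2$, and that $f_{n-2}<f_{n-1}$ on a neighbourhood $V$ of $X_{t_{n-1}}$. By continuity, $X$ spends a positive time in $V$ during $[t_{n-1},t_n]$. So $f_{n-1}<f_n$ at some point of $V$, and this point belongs to the last two sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{path}]
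Fix $\bt$ and $q_1,\dots,q_p$. For a given window, choose a small $\br$ with $P^+_{\bt+\br}=Q_{\bt+\br}$. Lemma \ref{shift} shows that $P^+_\bt$ and $Q_\bt$ agree on $U$.

By Theorem \ref{main}, $X_{t_i}$ has no atom, so $T_{q_k}\ne t_i$ almost surely. The same theorem, applied to all triples $s<t_i<s'$ with $s,s'$ positive rationals, shows that almost surely $\Lambda_s(X_{t_i})\ne\Lambda_{t_i}(X_{t_i})$ for all $s\ne t_i$. Near $x_i$, the curve $f_i$ is thus separated from all the others, and the union of the sets $U$ has full $P^+_\bt$-measure. As $Q_\bt$ has mass at most $1$, we conclude that $P_\bt^+=Q_\bt$.

Now let $q_1,q_2,\dots$ enumerate the rational points of $\HH$. We have shown that, given $\omega$, the sequence $(\Lambda_{q_k})$ is produced by the filling procedure, which does not fail. The neighbours of a point between $f_{i-1}$ and $f_i$ are among these two curves and the curves already drawn between them. So the $n$ layers are filled independently, each as in the definition of the bridge.

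Finally, for $t_{i-1}\le s<s'\le t_i$, there is a rational point $q$ strictly between $\Lambda_s$ and $\Lambda_{s'}$, and then $s<T_q<s'$. By (W3), $X$ is at the abscissa of $q$ at time $T_q=t_{i-1}+\int(\Lambda_q-f_{i-1})$. These times are dense in $[t_{i-1},t_i]$, so $X_{t_{i-1}+\cdot}$ is the unique continuous function required in the definition.
\end{proof}

\begin{coro}\label{closed}
Let $K\subset\R_+$ be a deterministic closed set containing $0$. Given $(\Lambda_t,t\in K)$, the positions at the accumulation points of $K$ are determined. The positions at the isolated points $t>0$ of $K$ are independent, and $X_t$ is uniform on $\Iout(\Lambda_{t^-},\Lambda_t)\cap\Iin(\Lambda_t,\Lambda_{t^+})$. Here $t^-$ and $t^+$ are the neighbours of $t$ in $K$, and the second interval is omitted if $t=\max K$.
\end{coro}

\begin{proof}
The support of $\Lambda_s-\Lambda_t$ shrinks to $\{X_t\}$ as $s\to t$, which gives the first claim. Take finitely many isolated points. Theorem \ref{main} gives the stated law for their positions, conditionally on the profiles at any finite subset of $K$ that contains these points and their neighbours. A monotone class argument concludes.
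\end{proof}

\section{The first moves of the burglar}\label{sec:local}

For a continuous $\gamma\ge\lambda$, let $R(\gamma)$ be the smallest closed interval containing $0$ and $\{\gamma>\lambda\}$. Thus $R(\Lambda_s)$ is the range of $X$ on $[0,s]$. Given a profile $g$, we say that $\gamma$ is \emph{low} if $\gamma<g$ on $R(\gamma)$.

\begin{proof}[Proof of Theorem \ref{local}]
We have $\sigma>0$ because $\Lambda_t(0)>\lambda(0)$. We now condition on $(X_t,\Lambda_t)=(b,g)$. We first observe that
\begin{equation}\label{low}
s<\sigma\iff\Lambda_s\text{ is low},\qquad\qquad s<\sigma'\iff\Lambda'_s\text{ is low}.
\end{equation}
Indeed, if $\Lambda_s$ is low, then $\Lambda_r(X_r)\le\Lambda_s(X_r)<g(X_r)$ for all $r\le s$, so $s<\sigma$ by continuity. Conversely, let $s<\sigma$ and $y\in R(\Lambda_s)$. If $r$ is the last visit to $y$ in $[0,s]$, then $\Lambda_s(y)=\Lambda_r(y)<g(y)$. The same argument applies to $X'$.

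Fix distinct rational points $q_1,\dots,q_p\in\HH$. The curves $\Lambda_{q_k}$ are obtained by filling the stack $\{(0,\lambda),(b,g)\}$, since $P^+_t=Q_t$. The corresponding curves $\Lambda'_{q_k}$ of $X'$ are obtained by filling the stack $\{(0,\lambda)\}$, by Proposition \ref{add}. Let us run these two procedures with the same Brownian motions. We claim that if one of them produces only low curves, then both produce the same curves.

Suppose that the first $k-1$ curves agree, and let $\gamma$ be the $k$-th curve of the procedure that produces low curves. Then $q_k$ is below $g$, and its lower neighbour $(a,f)$ is the same in both procedures. Its upper neighbour is also the same, unless it is $g$ in one procedure and $+\infty$ in the other. In that case, note that $a\in R(\gamma)$ and that $\gamma=f=\lambda$ at both ends of $R(\gamma)$. So $\gamma$ merges, in both directions, before leaving $R(\gamma)$. On this interval it does not touch $g$. The upper neighbour therefore plays no role, and the claim follows.

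For rational $q\in\HH$, let $\xi_q=\Lambda_q$ if this curve is low and $\xi_q=\dagger$ otherwise. Define $\xi'_q$ in the same way. The claim shows that $(\xi_q)$ and $(\xi'_q)$ give the same conditional probability to every event $\{\xi_{q_1}\in D_1,\dots,\xi_{q_p}\in D_p\}$ with $D_k\subset C(\R)$ Borel. These events form a generating $\pi$-system, so the two families have the same conditional law.

By \eqref{low}, $\sigma$ is the supremum of the areas $T_q$ of the low curves. These areas are dense in $[0,\sigma]$, and $X_{T_q}$ is the abscissa of $q$. Hence $(X_s,s\le\sigma)$ is a measurable function of $(\xi_q)$, and $(X'_s,s\le\sigma')$ is the same function of $(\xi'_q)$.
\end{proof}

\section{Probability to be noticed early}\label{sec:early}

How much does the final profile tell about the beginning of the trajectory? In this section $\lambda=0$, so that $(\Lambda_{ct}(y))_{t,y}$ has the same law as $(c^{1/3}\Lambda_t(c^{-2/3}y))_{t,y}$ for all $c>0$ \cite{TW}. For $s<1$, let $D(s)$ be the total variation distance (the supremum over events) between the law of $((X_r,r\le s),\Lambda_1)$ and the product of its two marginals. Let $\sigma$ be as in Theorem \ref{local} with $t=1$. Let $B$ be an independent two-sided Brownian motion with $B(0)=0$, and put
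$$Z=\max_{R(\Lambda_1)}(\Lambda_1-B).$$

\begin{propo}
We have $0<\E[Z]<\infty$ and, as $s\to0$,
$$D(s)\sim\PP(\sigma\le s)\sim\frac{2\cdot6^{1/3}}{\Gamma(1/3)}\,\E[Z]\;s^{1/3},$$
where $\Gamma(\cdot)$ is Euler's function.
\end{propo}

\begin{proof}
Let $\tau$ be an independent exponential variable with mean $1$. For $x\in\R$ and $h>0$, let $g_{x,h}$ equal $|h+B|$ between the last zero of $h+B$ before $x\wedge0$ and its first zero after $x\vee0$, and let it vanish elsewhere. By \eqref{cov} and (W1), and since $\W$ does not depend on its base point,
\begin{equation}\label{rep}
\E[F(\Lambda_\tau)]=\int_0^\infty dh\int_\R dx\;\E\big[e^{-\int g_{x,h}}F(g_{x,h})\big].
\end{equation}
With scaling, this shows that for each $s$ the zeros of $\Lambda_s$ in $R(\Lambda_s)$ almost surely have Lebesgue measure $0$.

\emph{Integrability.} We have
$$\PP(\Lambda_1(x)>0)\le\lim_{h\to0}\PP(T_{x,h}\le1)\le\PP\Big(\int_0^{|x|}|B|\le1\Big),$$
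which decays at least exponentially in $|x|$. So $|R(\Lambda_1)|$ has an exponential tail. If $T_{0,h}\ge1$ and $R(\Lambda_1)\subset[-h,h]$, then $\max\Lambda_1\le\max_{[-h,h]}\Lambda_{0,h}$. It follows that $\PP(\max\Lambda_1>2h)$ decays at least exponentially too. Hence $Z$ has all moments. Also, $Z\ge\Lambda_1(0)>0$.

\emph{Reduction to $\sigma$.} Condition on $\varphi=\Lambda'_s$, and put $R=R(\varphi)$ and $Z_s=\max_R(\varphi-B)$. If $h+B$ vanishes in $R$, then its first zero on one side of the origin belongs to $R$. That zero has a density, so almost surely $\varphi>0=g_{x,h}$ there. If $h+B$ does not vanish in $R$, then $g_{x,h}=h+B$ on $R$. Thus $\varphi$ is low for $g_{x,h}$ exactly when $h>Z_s$, and this is equivalent to $\varphi\le g_{x,h}$ up to a null set for $dh\otimes\PP$.

By \eqref{rep}, \eqref{low} and scaling, $\sigma'=\sup\{s:\Lambda'_s\le\Lambda_1\}$ almost surely. Since $\Lambda_s\le\Lambda_1$ always holds, $D(s)\ge\PP(\sigma'<s)$. By Theorem \ref{local}, $\sigma'$ has the law of $\sigma$, and the two measures compared in $D(s)$ agree on the event that the profile at time $s$ is low. Therefore
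\begin{equation}\label{sandwich}
\PP(\sigma<s)\le D(s)\le\PP(\sigma\le s).
\end{equation}

\emph{Asymptotics.} By scaling, Theorem \ref{local} and \eqref{rep},
$$\PP(\tau\sigma\le s)=\E\int_0^{Z_s}G(h)\,dh,\qquad G(h)=\E\Big[\int_\R e^{-\int g_{x,h}}\,dx\ \Big|\ \varphi,B_{|R}\Big].$$
Define
$$u(h)=\E\Big[e^{-\int_0^\infty g_{0,h}}\Big],\qquad v(h)=\int_0^\infty\E\Big[e^{-\int_0^\infty g_{x,h}}\Big]\,dx.$$
Dumaz and T\'oth \cite[Theorem 1 and Proposition 1]{DT} show that $u(h)=\Ai(2^{1/3}h)/\Ai(0)$ and that $2uv$, which is the density of $\Lambda_\tau(X_\tau)$, equals $-2uu'$. So $v=-u'$ is bounded, and $v(0+)=6^{1/3}\Gamma(2/3)/\Gamma(1/3)$.

Let $h_-$ and $h_+$ be the values of $|h+B|$ at the two ends of $R$. We split the integral defining $G$ according to whether $x$ is to the left of $R$, in $R$, or to its right. The Markov property at the ends of $R$ gives
$$e^{-\int_R|h+B|}\big(u(h_-)v(h_+)+u(h_+)v(h_-)\big)\le G(h)\le v(h_-)+v(h_+)+|R|.$$
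We now realize $(\varphi,B)$, for all $s$, by rescaling a single copy of $(\Lambda_1,B)$. Then $Z_s=s^{1/3}Z$, and both bounds tend to $2v(0+)$ as $s\to0$, uniformly in $h\le Z_s$. As $Z(1+|R(\Lambda_1)|)$ is integrable, dominated convergence yields
$$\E\big[1-e^{-s/\sigma}\big]=\PP(\tau\sigma\le s)\sim2v(0+)\,\E[Z]\,s^{1/3}.$$
By Karamata's Tauberian theorem \cite[\S XIII.5]{Feller}, applied to the tail of $1/\sigma$,
$$\PP(\sigma\le s)\sim\frac{2v(0+)}{\Gamma(2/3)}\,\E[Z]\,s^{1/3}.$$
The same equivalent follows for $\PP(\sigma<s)$, and \eqref{sandwich} completes the proof.
\end{proof}

\end{document}
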